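# The nonextensive parameter and the anisotropic Tsallis distributions of isolated self-gravitating systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Tsallis distribution of a self-gravitating system when the density, the bulk velocity, the temperature tensor and the nonextensive parameter $q$ are all allowed to depend on position and time. The kinetic equation forces $q$ to be constant and gives a general formula for it. We then impose the Poisson equation for one isolated body whose density is regular and decays faster than $r^{-4}$. We prove that every integral of motion quadratic in the velocities, even a time-dependent one defined only inside the body, is built from the energy and the angular momentum. The exponent 4 is sharp. It follows that $q<1$, that the system cannot pulsate, and that its Tsallis distribution belongs to one of three explicit families. In each family, $1-q$ is determined by the gradient of the radial temperature and the effective gravity.

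In Boltzmann-Gibbs statistics, a gas at rest in its own gravitational field has a Maxwellian velocity distribution and a uniform temperature. Real self-gravitating systems are not isothermal. Tsallis statistics [1] offers the power-law alternative

$$f\propto\left[1-Q\,\frac{mv^2}{2kT}\right]^{1/Q},\qquad Q=1-q, \tag{1}$$

which is the equilibrium of a generalized Boltzmann equation [2]. By inserting Eq.(1) in that equation, Du [3] found that a static system with a scalar temperature $T$ and gravitational potential $\varphi$ must satisfy

$$k\nabla T+Qm\nabla\varphi=0,\qquad \nabla Q=0. \tag{2}$$

This relation has since been connected with stellar polytropes [4] and extended to stationary flows and rotating frames [5,6]. These extensions keep the temperature scalar and the state stationary.

However, stellar systems have anisotropic velocity dispersions, and they may pulsate or tumble. Moreover, Eq.(2) makes no use of the fact that the particles themselves produce $\varphi$. It therefore leaves open which Tsallis distributions a self-gravitating system can actually have. With an anisotropic temperature, this is a case of the ellipsoidal problem of Eddington [7] and Chandrasekhar [8], which was formulated for a prescribed potential (see [9] for its history). In this Letter we first extend Eq.(2) to arbitrary time-dependent anisotropic states. We then determine all quadratic integrals of motion of a regular isolated system, and use them to classify its Tsallis distributions.

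We consider particles of mass $m$, with position $x$, velocity $v$ and mass density $\rho=mn$, and we write $r=|x|$. As in [3], the collision term is taken to vanish, so that

$$Df\equiv\partial_tf+v\cdot\nabla f-\nabla\varphi\cdot\nabla_vf=0,\qquad \varphi(x)=-G\int\frac{\rho(y)}{|x-y|}\,d^3y . \tag{3}$$

For a scalar temperature this is the condition of $q$-equilibrium, and for an anisotropic one it describes the collisionless regime. Time runs over an open interval. We assume that the occupied region $S_t=\{x:\rho>0\}$ is nonempty and connected at each time. In this region the distribution is

$$f=A\,[1-QZ]_+^{1/Q},\qquad Z=\frac{m}{2k}\,w\cdot T^{-1}w,\qquad A=\frac{nB_q}{\sqrt{\det T}}\left(\frac{m}{2\pi k}\right)^{3/2}, \tag{4}$$

where $w=v-u$ and $B_q$ is the normalization constant of [3]. For $Q=0$ we read $f=Ae^{-Z}$. The density $n$, the bulk velocity $u$, the symmetric positive definite tensor $T$ and the parameter $q<5/3$ are arbitrary smooth functions of $(t,x)$ in the occupied region.

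For $v$ near $u$, Eq.(3) becomes

$$D\ln A-\frac{DZ}{1-QZ}-\left[\frac{\ln(1-QZ)}{Q^2}+\frac{Z}{Q(1-QZ)}\right]DQ=0, \tag{5}$$

where the bracket equals $Z^2/2$ if $Q=0$. Suppose that at some point $DQ=\partial_tQ+v\cdot\nabla Q$ is not identically zero in $v$. If $Q\neq0$ there, Eq.(5) makes $\ln(1-QZ)$ a rational function of $v$, which is impossible. If $Q=0$, the last term has degree at least four in $v$, while the others have degree at most three. Hence $q$ is constant in space and time.

The function $I=(1-f^Q)/Q$, or $I=-\ln f$ for $Q=0$, is then a quadratic polynomial in $v$ for $v$ near $u$:

$$I=\tfrac12\,w\cdot Kw+\sigma,\qquad K=\frac{mh}{k}\,T^{-1},\qquad h=A^Q=1-Q\sigma, \tag{6}$$

with $\sigma=-\ln A$ for $Q=0$. This polynomial satisfies $DI=0$ identically. Put $\dot u=\partial_tu+(u\cdot\nabla)u$. The terms linear in $w$ give $\nabla\sigma=K(\nabla\varphi+\dot u)$, and therefore

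$$kT\,\nabla\ln h+Qm(\nabla\varphi+\dot u)=0. \tag{7}$$

The cubic terms give

$$\partial_lK_{ij}+\partial_iK_{jl}+\partial_jK_{li}=0. \tag{8}$$

Contracting Eq.(8) with $T_{ij}$, we find $5\nabla\ln h=\nabla\ln\det T+2T^{-1}\operatorname{div}T$. Substitution in Eq.(7) yields the general equation of the nonextensive parameter,

$$\frac k5\left(2\operatorname{div}T+T\,\nabla\ln\det T\right)+(1-q)\,m\,(\nabla\varphi+\dot u)=0. \tag{9}$$

For a scalar temperature and $u=0$ this is Eq.(2). So far $\varphi$ could have been any potential.

We now use self-gravitation. We call the system *regular and isolated* if the following conditions hold.

(i) The region $S_t$ is connected, the total mass $M>0$ is constant, and the centre of mass moves uniformly. We place it at rest at the origin.

(ii) The density is $C^1$ in $(t,x)$ and $C^{2,\eta}$ in $x$ throughout space, for some $0<\eta<1$.

(iii) For some $0<\varepsilon<1$, locally uniformly in time, $\partial_t\rho=O(r^{-4-\varepsilon})$ and $\nabla^j\rho=O(r^{-4-\varepsilon-j})$ for $j\le2$. The Hölder constant of the second derivatives on $|y-x|\le r/2$ is $O(r^{-6-\varepsilon-\eta})$.

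Condition (iii) is automatic for a system of finite size.

We write $O_l(r^{-\tau})$ for a function whose derivatives of order $j\le l$ are $O(r^{-\tau-j})$ at large $r$. Let $\mu=GM$. Then $\varphi\in C^4(\mathbb R^3)$ and

$$\chi\equiv\varphi+\mu/r=O_4(r^{-2-\varepsilon}). \tag{10}$$

Indeed, the dipole moment vanishes, so $\chi=-G\int\rho(y)\,[\,|x-y|^{-1}-r^{-1}-x\cdot y/r^3]\,d^3y$. The bracket is $O(|y|^2/r^3)$ for $|y|<r/2$, and its three terms can be estimated separately for $|y|>r/2$. This bounds $\chi$, and the interior Schauder estimates [10] bound its derivatives.

Let $I=\frac12v\cdot Kv+b\cdot v+c$ be *any* solution of $DI=0$ whose coefficients are smooth in the occupied region. For the moment we do not assume Eq.(4) or that $K$ is positive. The coefficient equations are Eq.(8) and

$$\partial_tK_{ij}+\partial_ib_j+\partial_jb_i=0,\qquad \nabla c=K\nabla\varphi-\partial_tb,\qquad \partial_tc=b\cdot\nabla\varphi. \tag{11}$$

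On a connected open set, every solution of Eq.(8) is a linear combination of tensors $\xi\otimes\xi$, where $\xi=\xi_0+\xi_1\times x$ is a rigid motion [11]. With $L=x\times v$, this means that

$$v\cdot Kv=v\cdot K_0v+2(Bv)\cdot L+L\cdot CL, \tag{12}$$

where the matrices $K_0$, $B$, $C$ depend only on time, and $K_0$, $C$ are symmetric. We write $K=K_0+K_1+K_2$ according to the degree in $x$. Thus $K_2y=[C(x\times y)]\times x$ and $K_2x=0$.

The first of Eqs.(11) expresses the second derivatives of $b$ through the first derivatives of $\partial_tK$. Hence $b$ is a polynomial of degree at most three in $x$. Applying the quadratic part of the same equation to $x$, we find that the cubic part of $b$ obeys $2b_3+\nabla(x\cdot b_3)=0$. The scalar product with $x$ gives $x\cdot b_3=0$, so $b_3=0$. Thus $b$ has degree at most two and $C$ is constant. We regard $K$ and $b$ as polynomials defined in all space, and solve the remaining equations in three steps. Time is fixed in the first two.

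First, we show that the condition imposed on $\varphi$ inside the body holds also in the vacuum. Let $W=\nabla\times(K\nabla\varphi-\partial_tb)$. This field is $C^2$ in all space, and it vanishes in $S_t$ by Eqs.(11). In the vacuum $\xi\cdot\nabla\varphi$ is harmonic, and so is

$$\nabla^2[\xi(\xi\cdot\nabla\varphi)]=2\,\xi_1\times\nabla(\xi\cdot\nabla\varphi).$$

The field $\nabla\times\partial_tb$ is affine in $x$. Therefore $\nabla^2W$ is continuous, is zero on the closure of $S_t$, is harmonic outside it, and is $O(r^{-3})$ at infinity. By the maximum principle, $\nabla^2W=0$ everywhere.

Since $W$ is harmonic and vanishes on an open set, $W\equiv0$. Now $\nabla\times(K\nabla\varphi)$ tends to zero at infinity, whereas $\nabla\times\partial_tb$ is a polynomial. Both must vanish, so for some function $\Psi$,

$$\nabla\times\partial_tb=0,\qquad K\nabla\varphi=\nabla\Psi\quad\text{in }\mathbb R^3. \tag{13}$$

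Second, we determine $K$. By Eq.(10), the leading term of $K\nabla\varphi$ at infinity is $\mu(Bx\times x)/r^3$, and its curl must vanish separately. The radial component of this curl is proportional to $3x\cdot Bx-r^2\operatorname{tr}B$. Hence the symmetric part of $B$ is scalar and drops out of Eq.(12). We may put $Bv=a\times v$, so that

$$K_1y=2(a\cdot x)y-(x\cdot y)a-(a\cdot y)x. \tag{14}$$

Let $\nu=x/r$, and let $\Pi$ be the projection perpendicular to $\nu$. Then

$$\nabla(\Psi+\mu\,a\cdot\nu)=\mu K_0x/r^3+K\nabla\chi=O(r^{-1-\varepsilon}).$$

So $\Psi+\mu\,a\cdot\nu$ has a limit at infinity, which we choose to be zero. Integration along rays, with $K_2x=0$, gives

$$\Psi=-\mu\,a\cdot\nu-\mu\frac{x\cdot K_0x}{r^3}+\Gamma_0[\chi]+\Gamma_1[\chi],\qquad \Gamma_j[\chi](x)=-\int_1^\infty (K_jx\cdot\nabla\chi)\big|_{sx}\,\frac{ds}{s}. \tag{15}$$

The tangential part of Eq.(13) now reads

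$$K_2\nabla\chi=-\frac{3\mu}{r^3}\,\Pi K_0x+\mathcal E_0[\chi]+\mathcal E_1[\chi],\qquad \mathcal E_j[\chi]=\Pi\left(\nabla\Gamma_j[\chi]-K_j\nabla\chi\right). \tag{16}$$

The operators $\mathcal E_j$ are linear. In any cone, they map $O_l(r^{-\tau})$ to $O_{l-2}(r^{j-1-\tau})$ for $\tau>1$. In particular, the last two terms of Eq.(16) are $O_2(r^{-2-\varepsilon})$.

We call a straight line with unit direction $e$ *principal* if $Ke=\ell e$ along it, with $\ell$ constant. By Eq.(13), $\Psi-\ell\varphi$ is constant on such a line. By Eq.(15), its limits at the two ends are $\mp\mu\,a\cdot e$. Consequently,

$$a\cdot e=0\quad\text{and}\quad\Psi=\ell\varphi\qquad\text{on every principal line}. \tag{17}$$

If $a$ were a nonzero eigenvector of $K_0$, the line through the origin along $a$ would be principal by Eq.(14), contradicting Eq.(17). We use this observation to prove that $a=0$. There are three cases.

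(a) Suppose that $C=\delta\,e\otimes e$ for a unit vector $e$, where $\delta$ may be zero. Then $K_2\nabla\chi$ is parallel to $e\times x$. We multiply Eq.(16) by $r^2\Pi e$ and let $r\to\infty$, obtaining $\Pi e\cdot K_0\nu=0$. Thus $\nu\cdot K_0\nu$ is constant on each meridian through $e$. It follows that $K_0$ is scalar, and so $a=0$.

(b) Suppose that $C=\delta\,\mathbb 1$ with $\delta\ne0$. Completing the square gives $v\cdot Kv=v\cdot K_0'v+\delta\,|(x+a/\delta)\times v|^2$, with $K_0'$ independent of $x$. The three lines through $-a/\delta$ along orthogonal eigenvectors of $K_0'$ are principal. Eq.(17) gives $a=0$.

(c) Suppose that $C$ has rank at least two and is not scalar. Its adjugate $\hat C$ is then not scalar either. Put $P=x\cdot\hat Cx$. Taking $x$ along a coordinate axis, one checks the identity, valid for every $C$,

$$\Pi CK_2y=P\,\Pi y. \tag{18}$$

We work in the cone over a small closed cap of the unit sphere on which $P\ne0$. We call a tangential field $V$ on the cap *admissible* if $CV/P$ has zero circulation around every closed curve in the cap. By Eq.(18), $K_2\nabla\chi$ is admissible as a function of $\nu$, for each fixed $r$.

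Admissibility has a simple algebraic consequence. Suppose that an admissible $V$ is the restriction of a homogeneous polynomial field $Hx+r^2Y$, with $H$ and $Y$ polynomial. Then $x\cdot\nabla\times(CV/P)=0$ on an open cone. This gives the polynomial identity $P\,x\cdot\nabla\times(CV)=x\cdot(\nabla P\times CV)$. Reducing it modulo $r^2$, we get

$$P\,\mathcal DH=H\,\mathcal DP\quad\text{on the complex cone }x\cdot x=0,\qquad \mathcal D=(Cx\times x)\cdot\nabla. \tag{19}$$

This cone is irreducible, and neither $P$ nor $x\cdot Cx$ vanishes identically on it. The field $Cx\times x$ is tangent to the cone, and is parallel to $x$ there only where $x\cdot Cx=0$.

Letting $r\to\infty$ in Eq.(16) shows that $\Pi K_0\nu$ is admissible. For this field, $H=-x\cdot K_0x$. The ratio $H/P$ has degree zero, so it is a rational function on the projective conic $x\cdot x=0$. By Eq.(19) its derivative along the conic vanishes, and it is constant. Therefore

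$$K_0=\alpha\mathbb 1+\kappa\hat C \tag{20}$$

for some real $\alpha$ and $\kappa$. If $\kappa=0$, we again have $a=0$.

Suppose that $\kappa\ne0$. Since $C\hat C$ is scalar, $\Pi C\Pi\hat Cx=-P\,\Pi Cx/r^2$. Eqs.(16) and (18) then give $\Pi\nabla\chi=3\mu\kappa\,\Pi Cx/r^5+O_2(r^{-4-\varepsilon})$. Integrating along great circles from the centre of the cap, we obtain

$$\chi=\frac{3\mu\kappa}{2}\,\frac{x\cdot Cx}{r^5}+\chi_0(r)+O_2(r^{-3-\varepsilon}), \tag{21}$$

with a radial function $\chi_0=O_4(r^{-2-\varepsilon})$. From Eq.(14) we calculate

$$\Gamma_1[\chi_0]=0,\qquad \Gamma_1\!\left[\frac{x\cdot Cx}{r^5}\right]=\frac{a\cdot Cx}{r^3}-\frac{(a\cdot x)(x\cdot Cx)}{r^5}.$$

It follows that $\mathcal E_1[\chi_0]=r\chi_0'\,\Pi a$ and $\mathcal E_1[x\cdot Cx/r^5]=V_1/r^3$, where

$$V_1=\Pi Ca-4(\nu\cdot C\nu)\,\Pi a-6(a\cdot\nu)\,\Pi C\nu. \tag{22}$$

We insert Eq.(21) in Eq.(16). The first term on the right is admissible, and $\mathcal E_0[\chi]=O(r^{-3-\varepsilon})$. Hence $V_1+\lambda(r)\Pi a$ differs from an admissible field by $O(r^{-\varepsilon})$, where $\lambda(r)=2r^4\chi_0'/(3\mu\kappa)$.

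If $\Pi a$ is admissible, then so is $V_1$. Otherwise, a closed curve on which $C\Pi a/P$ has nonzero circulation shows that $\lambda(r)$ converges. In either case, $V_1+\lambda\Pi a$ is admissible for some constant $\lambda$.

Written as a homogeneous polynomial of degree four, this field has $H=10\,(x\cdot Cx)(a\cdot x)$, whatever the value of $\lambda$. Since $\mathcal D(x\cdot Cx)=0$, Eq.(19) shows that $r^2$ divides $P\,\mathcal D(a\cdot x)-(a\cdot x)\,\mathcal DP$.

We now use principal axes, in which $C$ and $\hat C$ have entries $c_i$ and $\hat c_i$. Put $d_i=c_j-c_l$ for cyclic $(i,j,l)$, and $d=\sum_i d_i\hat c_i$. Then $\mathcal D=\sum_i d_ix_jx_l\partial_i$, and

$$P\,\mathcal D(a\cdot x)-(a\cdot x)\,\mathcal DP=\sum_i a_i\,x_jx_l\,(d_iP-2d\,x_i^2). \tag{23}$$

The three terms have different parities under the coordinate reflections, so each is divisible by $r^2$. If $a_1d_1\neq0$, this requires $d_1\hat c_2=d_1\hat c_3=d_1\hat c_1-2d$. The first equality gives $d=d_1(\hat c_1-\hat c_2)$, and the second then gives $\hat c_1=\hat c_2$. This would make $\hat C$ scalar. The same argument applies to each index, so $a_id_i=0$ for all $i$.

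At most one $d_i$ vanishes, because $C$ is not scalar. Thus $a$ lies along a principal axis of $C$. By Eq.(20) it is zero or an eigenvector of $K_0$, and we conclude that $a=0$.

In all three cases, therefore, $K_1=0$. The three axes of $K_0$ through the origin are now principal lines. Eq.(17) gives $\Psi(0)=\ell_i\varphi(0)$ for each eigenvalue $\ell_i$ of $K_0$. Since the density is nonnegative, $\varphi(0)<0$, and the three eigenvalues have a common value $\alpha$. Then $x\cdot\nabla(\Psi-\alpha\varphi)=0$, and Eq.(15) gives $\Psi=\alpha\varphi$. We have proved that

$$K=\alpha(t)\mathbb 1+K_2,\qquad K_2\nabla\varphi=0. \tag{24}$$

If $C=\delta\,e\otimes e\neq0$, the second equation says that $\varphi$ is symmetric about the axis $e$. If $C$ has rank at least two, Eq.(18) shows that $\varphi$ is spherical.

Third, we determine the dependence on time. With Eq.(24), the first two of Eqs.(11) give

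$$b=-\tfrac12\alpha'x+\omega\times x+\beta(t),\qquad c=\alpha\varphi+\tfrac14\alpha''r^2-\beta'\cdot x+\gamma(t), \tag{25}$$

where primes denote time derivatives and $\omega$ is constant by Eq.(13). We apply the Laplacian, in the sense of distributions, to the last of Eqs.(11). The Poisson equation gives

$$\alpha\,\partial_t\rho-b\cdot\nabla\rho+2\alpha'\rho=-\frac{3\alpha'''}{8\pi G}\quad\text{in }S_t. \tag{26}$$

The left side is continuous in all space and tends to zero at infinity. It also vanishes outside $S_t$, because a nonnegative $C^1$ function has zero derivatives at its zeros. Being constant in $S_t$, it is zero everywhere.

Its integral over space is $(-\frac32+2)\alpha'M$, so $\alpha'=0$. Its first moment is then $M\beta$, so $\beta=0$. We are left with $\alpha\,\partial_t\rho=(\omega\times x)\cdot\nabla\rho$. The potential obeys the same equation, and the last of Eqs.(11) reduces to $\gamma'=0$. With $E=v^2/2+\varphi$, we have obtained the following result.

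*In a regular isolated system, every integral of motion that is at most quadratic in the velocities, with coefficients smooth in the occupied region, has the form*

$$I=\alpha E+\omega\cdot L+\tfrac12L\cdot CL+\gamma \tag{27}$$

*with constant coefficients. Moreover, $\alpha\,\partial_t\rho=(\omega\times x)\cdot\nabla\rho$. The system is symmetric about the axis of $C$ if $C$ has rank one, and is spherical if $C$ has higher rank.*

We now return to the Tsallis distribution, for which $I$ is given by Eq.(6). Here $K$ is positive definite in $S_t$ and $x\cdot Kx=\alpha r^2$, so $\alpha>0$. Comparing Eqs.(4), (6) and (27), we find

$$\rho=\frac{N\,h^{p}}{\sqrt{\det K}},\qquad p=\frac1Q+\frac32,\qquad \sigma=\alpha\varphi+\gamma-g,\qquad g=\tfrac12\,b\cdot K^{-1}b\ge0, \tag{28}$$

where $N>0$ is constant and $b=\omega\times x$. For $Q=0$, $h^p$ is replaced by $e^{-\sigma}$.

Suppose that $1\le q<5/3$. Since $\sigma\le\gamma$, and $p<0$ when $q>1$, the numerator in Eq.(28) has a positive lower bound. Also $\det K=O(r^4)$, because $K_2x=0$. Thus $\rho\ge\text{const}\,(1+r)^{-2}$ in $S_t$. By continuity, $S_t$ is closed as well as open, so it is all of space and the mass is infinite. This contradiction proves that $q<1$, and hence $p>3/2$.

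Next, suppose that $\rho$ is spherical, and consider a sphere of radius $r$ contained in $S_t$. On it $\det K=\alpha J$, where

$$J=\alpha^2+\alpha r^2(\operatorname{tr}C-\nu\cdot C\nu)+r^4\,\nu\cdot\hat C\nu,\qquad 2gJ=\alpha\,b\cdot b+r^2\,b\cdot Cb. \tag{29}$$

Hence both $J$ and $hJ$ are quadratic forms in $\nu$ on this sphere. By Eq.(28), $hJ$ is a positive constant times $J^{1+1/(2p)}$.

If $J$ were not constant, we could take the great circle through its maximum and minimum, on which $J=J_0+J_1\cos2\theta$ with $J_1\neq0$. On this circle $hJ$ is even in $\theta$, and so it is an affine function of $J$. This contradicts the strict convexity of $J^{1+1/(2p)}$.

Thus $J$, $h$ and $g$ are constant on the sphere. Since $g$ vanishes on the axis of $\omega$, we get $\omega=0$. Since $J$ is independent of $\nu$ for an interval of radii, $C$ is scalar.

Finally, suppose that $C$ has rank one, with axis $e$. The density rotates rigidly with angular velocity $\Omega=-\omega/\alpha$, and is symmetric about $e$ at all times. If $\Omega\times e\ne0$, it has two distinct symmetry axes through the origin and is spherical. Then $C$ would be scalar, which is a contradiction. So $\Omega$ is parallel to $e$. Putting $\Lambda=C/\alpha$, we arrive at the classification.

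*If a regular isolated system has a distribution of the form (4) and satisfies Eq.(3), then $q$ is a constant less than one. In the occupied region,*

$$f=f_0\left[E_0-E+\Omega\cdot L-\tfrac12L\cdot\Lambda L\right]_+^{1/(1-q)}, \tag{30}$$

*where $f_0$, $E_0$, $\Omega$ and $\Lambda$ are constants, and one of the following holds.*

*(I) $\Lambda=0$. The temperature is scalar, and the system rotates rigidly with $u=\Omega\times x$.*

*(II) $\Lambda=\delta\,e\otimes e\neq0$ and $\Omega\parallel e$. The system is stationary and axisymmetric. At distance $R$ from the axis, $u=\Omega\times x/(1+\delta R^2)$. The two meridional temperatures have a common value $T_r$, and the azimuthal temperature is $T_r/(1+\delta R^2)$.*

*(III) $\Lambda=\delta\,\mathbb 1\ne0$ and $\Omega=0$. The system is static and spherical, with radial temperature $T_r$ and tangential temperature $T_r/(1+\delta r^2)$.*

The velocities and temperatures listed here follow from $u=-K^{-1}b$ and $T=(mh/k)K^{-1}$. Conversely, Eq.(30) solves the kinetic equation whenever its potential has the stated symmetry, since the bracket is then conserved.

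In each family the radial direction is a principal axis of $T$, with temperature $T_r=mh/(k\alpha)$. The symmetry of the family gives $K_2\nabla h=0$, so $T\nabla\ln h=\nabla T_r$. Eq.(7) therefore becomes

$$k\nabla T_r+(1-q)\,m\,(\nabla\varphi+\dot u)=0. \tag{31}$$

Here $-\dot u$ is the centrifugal acceleration of the mean flow. Thus the relation (2) holds in every regular isolated Tsallis system, provided that we use the radial temperature and the effective gravity. Stationarity in a uniformly rotating frame is now a conclusion, as is the form of the anisotropy.

The hypotheses include the standard models. A density that vanishes as the power $p$ of the depth below a smooth surface satisfies (ii) when $p>2$, that is, when $-1<q<1$. This covers the range $0<q<1$ of cutoff distributions allowed by the $q$-$H$ theorem [2]. The Lane-Emden polytropes with $-1<q<5/7$ are examples of finite size. The Plummer sphere, with $q=5/7$ and $\rho\sim r^{-5}$, is an example of infinite extent.

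The decay condition cannot be weakened to $\varepsilon=0$ in the result (27). The perfect ellipsoid [12] is smooth and positive, decays as $r^{-4}$, and has quadratic integrals that are not of this form. Nor can regularity be dropped, since inside a homogeneous ball the energy of each Cartesian oscillation is conserved separately. Kurth's pulsating sphere [13] also has a discontinuous density, so it does not conflict with our classification. We have not treated disconnected systems, or determined all the parameters in Eq.(30) for which the Poisson equation has a solution.

We now compare these results with earlier work. The coefficient equations (8) and (11) are those of Chandrasekhar's method [8], and Eq.(9) is a local consequence of that method. Locally isotropic solutions of the Liouville and Poisson equations were analysed by Ehlers and Rienstra [14], so the case of a scalar temperature is not new. The three families are also familiar. Family (I) consists of the uniformly rotating stellar polytropes [15], family (II) is of the classical axisymmetric ellipsoidal type [8], and family (III) is of the Osipkov-Merritt type [16]. Camm [17] examined the compatibility of steady ellipsoidal distributions with the Poisson equation.

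The closest precedents for Eq.(27) are Kuzmin's reduction of a separable model to its axis [18], which our principal lines resemble, and the $r^{-4}$ restriction on separable mass models found by de Zeeuw, Peletier and Franx [19]. Those works start from a stationary potential that is separable throughout space in confocal coordinates. Here we assume neither stationarity, nor symmetry, nor the existence of such coordinates, and the integral need only exist inside the matter. To our knowledge, the result (27) in this generality and the completeness of the list (I)-(III) have not been proved before.

In conclusion, we have extended the equation of the nonextensive parameter to time-dependent flows with an arbitrary temperature tensor. We have shown that a regular isolated system has no quadratic integrals other than those formed from the energy and the angular momentum. Such a system can have neither a Maxwellian nor a heavy-tailed Tsallis distribution of the form (4). Its possible Tsallis states lie in the three families of Eq.(30), and in all of them $q$ is given by Eq.(31).
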